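\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Pab}{P^{\mathrm{ab}}}
\newcommand{\Vreg}{V^{\mathrm{reg}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\title{\bf Finite subgroups of quasi-abelianized braid groups\\ as point stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck and Marin~\cite{bm} determined which subgroups of a complex reflection group lift to the
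quotient $B/[P,P]$ of its braid group, and showed that the lifts are unique up to conjugacy.
We give a short and self-contained proof of their whole theorem, with no group cohomology.
Their condition on a subgroup allows one to choose normal vectors to the reflecting hyperplanes
equivariantly. Such a choice defines a translate of a lattice in a Euclidean space on which
$B/[P,P]$ acts, and the lifts are obtained as stabilizers of its points.
\end{abstract}

\section{Introduction}

Consider a finite group $W$ generated by reflections of a finite dimensional complex vector
space~$V$. We do not assume that $W$ is irreducible. Write $\A$ for its set of reflecting
hyperplanes and $\Vreg$ for their complement, and fix $x_0\in\Vreg$. The pure braid group and the
braid group are $P=\pi_1(\Vreg,x_0)$ and $B=\pi_1(\Vreg/W,\overline{x}_0)$. As $W$ acts freely on
$\Vreg$ (Steinberg~\cite{steinberg}), we have $B/P\simeq W$, whence an extension
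\[
1\longrightarrow \Pab\longrightarrow B/[P,P]\stackrel{p}{\longrightarrow} W\longrightarrow 1 .
\]

The torsion of $B/[P,P]$ was investigated by Gon\c{c}alves, Guaschi and Ocampo~\cite{ggo,ggo2} for
the symmetric group and by Marin~\cite{marin2} in general. Beck and Marin~\cite[Theorem~2]{bm} then
described all its finite subgroups. Their result is Theorem~\ref{theo-main} below, and theirs is
the only earlier proof of it that we know. It views the extension as a class in $H^2(W,\Pab)$,
converts this class into a family of characters through Shapiro's lemma and the isomorphism
$H^2(-,\ZZ)\simeq\mathrm{Hom}(-,\CC^\times)$, and relies on Beck's paper~\cite{beck} to identify
these characters. Conjugacy of the lifts comes from a second computation, in degree one.

Our proof needs none of these steps. We let $B/[P,P]$ act on $\RR^\A$ by affine isometries. When
$G\subset W$ satisfies the condition of Beck and Marin, a one-line computation exhibits a coset of
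$\ZZ^\A$ which is stable under $p^{-1}(G)$. The stabilizer of any of its points is a lift of $G$.
Every lift arises in this way, because it fixes the coordinatewise maximum of any of its orbits.

The cocycle which defines the action is not new. Its coordinates are the real parts of normalized
integrals of logarithmic forms. Marin~\cite[Section~5]{marin1} used these integrals to build
monomial representations of $B$ and related them to eigenvalues on normal lines, and
Beck~\cite[Section~2]{beck} used them to define a homomorphism on the preimage of the stabilizer of
a hyperplane. Our argument for the necessity of the condition rests on the same observation.
Combinatorial relatives of the cocycle are Digne's map $N$ for Coxeter groups~\cite{digne} and the
crossing matrix of a braid~\cite{bgkn}. For the classical braid group, an explicit isometric action
of $B/[P,P]$ also appears in~\cite{ocampo}. Our contribution is the stable coset and the deduction
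of the theorem from it. This deduction uses two standard devices, the Frattini argument and the
invariance of the supremum of an orbit.

We now fix the notation. Choose a $W$-invariant hermitian product $\ps{\cdot}{\cdot}$ on $V$, linear
in the first variable. For $H\in\A$, let $N_H\subset W$ be the stabilizer of $H$ and
$C_H\subset N_H$ the pointwise stabilizer of the line $H^\perp$. The image of a subgroup
$G\subset W$ in $W/Z(W)$ is written $\overline{G}$. The group $W$ acts on the Euclidean space
$\RR^\A$ by $(wu)_H=u_{w^{-1}H}$. Arguments of complex numbers are measured in full turns, so that
$\arg$ takes its values in $\RR/\ZZ$.

An element of $B$ above $w\in W$ is a homotopy class of paths $\gamma$ from $x_0$ to $wx_0$ in
$\Vreg$. Its product with the class of $\gamma'$ is the class of $\gamma$ followed by $w\gamma'$.
(The opposite convention gives an isomorphic extension, through $b\mapsto b^{-1}$.)

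Let $\gamma:[0,1]\to\Vreg$ be any path and $H\in\A$. Choose $v\in H^\perp\setminus\{0\}$ and a
continuous lift $\varphi:[0,1]\to\RR$ of $t\mapsto\arg\ps{\gamma(t)}{v}$. The number
$\theta_H(\gamma)=\varphi(1)-\varphi(0)$ depends on neither choice. The vector
$\theta(\gamma)=(\theta_H(\gamma))_{H}\in\RR^\A$ is invariant under homotopies with fixed endpoints
and additive under concatenation. It also satisfies $\theta(w\gamma)=w\theta(\gamma)$, because
$\ps{wx}{v}=\ps{x}{w^{-1}v}$. By definition, if $b\in B$ lies above $w$, then
\begin{equation}\label{eq-arg}
\theta_H(b)\equiv\arg\ps{wx_0}{v}-\arg\ps{x_0}{v}\pmod{\ZZ}
\qquad\text{for all } v\in H^\perp\setminus\{0\}.
\end{equation}

The last preliminary is the classical description of $\Pab$ by winding numbers
(see~\cite[Proposition~2.2]{bmr}). It is also the starting point of~\cite{bm}, and we recall its
proof only for completeness.

\begin{lem}\label{lem-pab}
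The map $\theta$ induces an isomorphism $\Pab\to\ZZ^\A$.
\end{lem}

\begin{proof}
On loops, $\theta$ defines a homomorphism $\Pab=H_1(\Vreg,\ZZ)\to\ZZ^\A$. The points $y\in H$ which
lie on no other hyperplane form a nonempty path-connected set. Hence the small circles
$t\mapsto y+\varepsilon e^{2i\pi t}v$, where $v$ spans $H^\perp$, all have the same homology class
$c_H$. The vectors $\theta(c_H)$ form the canonical basis of $\ZZ^\A$, so it suffices to see that
the $c_H$ generate. A smooth loop in $\Vreg$ bounds a singular disc in $V$. In general position,
this disc avoids the pairwise intersections of the hyperplanes, which have real codimension~$4$,
and meets the hyperplanes transversally at finitely many points. Removing small discs around these
points shows that the loop is homologous to a sum of classes $\pm c_H$.
\end{proof}

\section{Finite subgroups of $B/[P,P]$ as stabilizers}

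\subsection{The lifting criterion}

For $b\in B$ above $w\in W$, the properties of $\theta$ give $\theta(bb')=\theta(b)+w\theta(b')$ for
all $b'\in B$. Therefore
\begin{equation}\label{eq-action}
b\cdot u=\theta(b)+wu
\end{equation}
defines an action of $B$ on $\RR^\A$ by isometries. The subgroup $P$ acts by translations, so the
action and the map $b\mapsto\theta(b)=b\cdot 0$ factor through $B/[P,P]$. By Lemma~\ref{lem-pab}, we
may identify $\Pab$ with the group $\ZZ^\A$ of integral translations.

\begin{theo}[Beck--Marin]\label{theo-main}
Let $G$ be a subgroup of $W$ and $\wt G$ a torsion subgroup of $B/[P,P]$.
\begin{enumerate}
\item[(i)] The extension $1\to\Pab\to p^{-1}(G)\to G\to 1$ splits if and only if
\[
N_H\cap G\subset C_H\quad\text{for all } H\in\A. \tag{$*$}
\]
\item[(ii)] If $(*)$ holds, then $G$ embeds in $B/[P,P]$, the map $G\to\overline G$ is an
isomorphism, and $p^{-1}(G)$ is a crystallographic group.
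\item[(iii)] The group $\wt G$ is finite, $p$ maps it isomorphically onto $p(\wt G)$, and the
extension in {\rm (i)} splits for the subgroup $p(\wt G)$.
\item[(iv)] Any subgroup of $B/[P,P]$ which $p$ maps isomorphically onto $p(\wt G)$ is conjugate to
$\wt G$ under $\Pab$. The elements of $\Pab$ which normalize $\wt G$ form a free abelian group on
the orbit set $\A/p(\wt G)$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Suppose that the extension splits. Then any $g\in N_H\cap G$ has a lift $b$ of finite order.
Since $gH=H$, we have $(b\cdot u)_H=u_H+\theta_H(b)$ for all $u$, and the finiteness of the order
forces $\theta_H(b)=0$. Let $v$ span $H^\perp$ and write $gv=\zeta v$, with $|\zeta|=1$. Then
$\ps{gx_0}{v}=\zeta\ps{x_0}{v}$, so $\arg\zeta=0$ by~\eqref{eq-arg}. Thus $\zeta=1$ and $g\in C_H$.

Conversely, assume $(*)$. In each $G$-orbit of $\A$, pick a hyperplane $H$ and a nonzero vector
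$v_H\in H^\perp$, and put $v_{gH}=gv_H$ for $g\in G$. Condition $(*)$ says precisely that this is
well defined, and the relation $v_{gH}=gv_H$ then holds for all $H\in\A$ and $g\in G$. Consider the
following coset of $\ZZ^\A$:
\[
\Lambda=\{u\in\RR^\A \;:\; u_H\equiv-\arg\ps{x_0}{v_H}\ (\mathrm{mod}\ \ZZ)
\text{ for all } H\in\A\}.
\]
If $u\in\Lambda$ and $p(b)=g\in G$, then \eqref{eq-arg} and \eqref{eq-action} give, modulo $\ZZ$,
\[
(b\cdot u)_H\equiv\arg\ps{gx_0}{v_H}-\arg\ps{x_0}{v_H}-\arg\ps{x_0}{g^{-1}v_H}
=-\arg\ps{x_0}{v_H}.
\]
So $p^{-1}(G)$ acts on $\Lambda$. Let $S_u\subset p^{-1}(G)$ be the stabilizer of a point
$u\in\Lambda$. Since $\Pab$ is simply transitive on $\Lambda$, each coset $\Pab b$ in $p^{-1}(G)$
contains exactly one element of $S_u$. Hence $p:S_u\to G$ is an isomorphism, and its inverse is a
splitting.

\smallskip
(ii) We have just embedded $G$ as $S_u$. Suppose that $g\in G$ stabilizes every $H\in\A$. By $(*)$,
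it is the identity on $\sum_H H^\perp$. Being a product of reflections of $W$, it is also the
identity on the orthogonal complement $\bigcap_H H$, so $g=1$. Thus $G$ acts faithfully on $\A$.
Central elements of $W$ commute with the reflections and so act trivially on $\A$. Hence
$G\cap Z(W)=\{1\}$ and $G\simeq\overline G$. Likewise, an element of $p^{-1}(G)$ acting trivially on
$\RR^\A$ has trivial linear part, so it lies in $\Pab$ and is trivial. Therefore $p^{-1}(G)$ is a
group of isometries of $\RR^\A$ containing the lattice $\ZZ^\A$ with finite index. It is then
discrete and cocompact, that is, crystallographic.

\smallskip
(iii) As $\ker p=\ZZ^\A$ is torsion-free, $p$ is injective on $\wt G$. So $\wt G$ is finite, and the
inverse of $p:\wt G\to p(\wt G)$ is a splitting.

\smallskip
(iv) Take $G=p(\wt G)$. It satisfies $(*)$ by (iii) and (i), so $\Lambda$ is defined. The
coordinatewise maximum of finitely many points of $\Lambda$ lies in $\Lambda$. Taking this maximum
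commutes with the action~\eqref{eq-action}, which only permutes and translates coordinates. Hence,
for any $z\in\Lambda$, the point
\[
u=\max_{b\in\wt G}\ b\cdot z\ \in\Lambda
\]
is fixed by $\wt G$. Thus $\wt G\subset S_u$, with equality because both groups have order $|G|$.
For the same reason, any other subgroup mapped isomorphically onto $G$ is $S_{u'}$ for some
$u'\in\Lambda$. Now
\[
mS_um^{-1}=S_{u+m}\qquad\text{for all } m\in\Pab=\ZZ^\A,
\]
so $m=u'-u$ conjugates $\wt G$ to $S_{u'}$. The same formula shows that $m\in\Pab$ normalizes
$\wt G$ if and only if $\wt G$ fixes $u+m$. Since $b\cdot(u+m)=u+p(b)m$ for $b\in\wt G$, this means
that the function $m:\A\to\ZZ$ is constant on the $G$-orbits. Such functions form the group
$\ZZ^{\A/G}$.
\end{proof}

\subsection{An application and an example}

The proof also provides a formula for the lifts.

\begin{cor}[Explicit splittings]
Assume that $G$ satisfies $(*)$, and choose any element $b_g\in B/[P,P]$ above each $g\in G$. The
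splittings of $p$ over $G$ are exactly the maps
\[
g\longmapsto m_g\,b_g,\qquad\text{where } m_g=u-gu-\theta(b_g)\in\ZZ^\A=\Pab,
\]
for $u$ in $\Lambda$.
\end{cor}

\begin{proof}
By the proofs of (i) and (iv), the images of the splittings are exactly the groups $S_u$. The
vector $m_g=u-b_g\cdot u$ is a difference of two points of $\Lambda$, so it is integral, and
$m_gb_g$ is the element above $g$ which fixes $u$.
\end{proof}

\begin{ex}[The symmetric group]
Let $W=\Sfr_n$ act on $\CC^n$, with canonical basis $(e_i)$, and take $x_0=(1,2,\dots,n)$. The
hyperplanes are indexed by the edges $\{i,j\}$ of the complete graph. Condition $(*)$ says that no
element of $G$ exchanges two letters, which holds if and only if $|G|$ is odd. This recovers the
fact, proved in~\cite{bm}, that the subgroups of $\Sfr_n$ which lift are those of odd order.

For such a group $G$, orient the edges in a $G$-invariant way, and take $e_j-e_i$ as the normal
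vector attached to an edge $i\to j$. Since $\ps{x_0}{e_j-e_i}=j-i$, the coset $\Lambda$ contains
\[
u=-\frac12\sum_{i\to j,\ i>j}c_{ij},
\]
where $c_{ij}=c_{ji}$ is the basis vector of $\RR^\A$ indexed by $\{i,j\}$. For instance, let $n=3$
and let $G$ be generated by the cycle $g=(1,2,3)$. The orientation $1\to2\to3\to1$ gives
$u=-\frac12c_{13}$. The Artin generators satisfy $\theta(\sigma_i^{\pm1})=\pm\frac12c_{i,i+1}$. The
braid $\sigma_1\sigma_2^{-1}$ lies above $g$, and
\[
\theta(\sigma_1\sigma_2^{-1})=\tfrac12c_{12}-\tfrac12c_{13}=u-gu .
\]
Its class therefore generates $S_u$, and has order $3$ in $B_3/[P_3,P_3]$.
\end{ex}

\end{document}
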